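\documentclass[reqno,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\Tr{\mathrm{Tr}}
\newcommand\Z{\mathcal{Z}}
\newcommand\E{\mathcal{E}}
\newcommand\M{\mathcal{M}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}

\begin{document}

\title[Tail bounds at the limit of the moment method]{Tail bounds for counts of zeros and eigenvalues at the limit of the moment method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choose $t$ uniformly from $[T,2T]$. On the Riemann hypothesis, we show that the probability of finding at least $x$ zeros of the zeta function with ordinates between $t$ and $t+1/\log T$ is at most
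$$
\exp\big(-x\log x-x\log\log x+O(x)\big),
$$
uniformly in $T$. This improves a bound $e^{-cx\log x}$ of Rodgers, in which $c$ is a small constant. We obtain the same estimate for longer intervals and for $\zeta'/\zeta$, and apply it to moments of ratios.

We then show that both main terms are the best that Gaussian moments can give. Among random unitary matrices of dimension at least $x\log x$ whose traces have the Diaconis--Shahshahani moments, the largest possible value of the corresponding tail probability is $(x\log x)^{-x}e^{O(x)}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
We prove an upper bound for the frequency with which zeros of the Riemann zeta function form large clusters. We then prove that, in a random matrix model, the information used for this bound can give nothing better.

Assume the Riemann hypothesis (RH), and write the non-trivial zeros as $1/2+i\gamma$, repeated according to multiplicity. Let $t$ be uniformly distributed on $[T,2T]$. In the notation of Rodgers \cite{Ro}, put
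$$
\langle\eta,\Z\rangle:=\sum_\gamma\eta\Big(\frac{\log T}{2\pi}(\gamma-t)\Big),\qquad Q(y):=\frac1{1+y^2}.
$$

\begin{theorem}[Tail bound for zeros]\label{main}
Assume RH. There is an absolute constant $C$ such that for all $x\ge2$ and $T\ge2$,
$$
\PP\big(\langle Q,\Z\rangle\ge x\big)\le\Big(\frac{C}{x\log x}\Big)^x.
$$
\end{theorem}

The main theorem of \cite{Ro} bounds this probability by $O(e^{-cx\log x})$, and it is noted there that any $c<1/16\pi^2$ is admissible. Theorem \ref{main} gives $c=1$, and saves a further factor $(\log x)^{-x}e^{O(x)}$. The tail is therefore lighter than that of every Poisson distribution.

We deduce Theorem \ref{main} from a two-sided estimate for general test functions. Let $\Omega(\xi):=\Re\frac{\Gamma'}{\Gamma}(\frac14+\frac{i\xi}2)-\log\pi$, so that $\Omega/2\pi$ is the smooth density of zeros, and put
$$
\langle\eta,\Z^o\rangle:=\int\eta\Big(\frac{\log T}{2\pi}(\xi-t)\Big)\frac{\Omega(\xi)}{2\pi}\,d\xi,\qquad
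\langle\eta,\widetilde\Z\rangle:=\langle\eta,\Z\rangle-\langle\eta,\Z^o\rangle.
$$

\begin{theorem}[Tail bound for centred counts]\label{general}
Assume RH, and let $T\ge2$. Let $\eta:\mathbb R\to\mathbb R$ be supported in $[-T,T]$ and have total variation at most $2$. Put $h:=\min(\sup|\hat\eta|,\log T)$. Then for $x\ge\max(2,\log^2(2+h))$,
$$
\PP\big(|\langle\eta,\widetilde\Z\rangle|\ge x\big)\le\Big(\frac{C}{x\log x}\Big)^x,
$$
where $C$ is absolute.
\end{theorem}

Let $N(t)$ count the ordinates in $(0,t]$, and let $S(t)=\frac1\pi\arg\zeta(\frac12+it)$ as usual.

\begin{cor}\label{interval}
Assume RH. For $T\ge2$ and $x\ge2$, the event
$$
N(t+1/\log T)-N(t)\ge x
$$
has probability at most $(C/(x\log x))^x$, with $C$ absolute. So does the event $|S(t+H)-S(t)|\ge x$, provided that $0<H\le\sqrt T$ and $x\ge\log^2(2+\min(H,1)\log T)$.
\end{cor}

We also obtain sharper forms of \cite[Theorem 1.3]{Ro} and, for positive shifts, of \cite[Theorem 1.4]{Ro}.

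\begin{theorem}[Tail bound for $\zeta'/\zeta$]\label{logder}
Assume RH, and fix $\alpha>0$. For $x\ge2$ and $T\ge2$,
$$
\PP\Big(\frac{\alpha}{\log T}\Big|\frac{\zeta'}{\zeta}\Big(\frac12+\frac\alpha{\log T}+it\Big)\Big|\ge x\Big)\ll_\alpha\Big(\frac{C}{x\log x}\Big)^x,
$$
where $C$ is absolute.
\end{theorem}

\begin{theorem}[Growth of moments of ratios]\label{ratio}
Assume RH, and fix $\alpha>\beta>0$. For $m\ge1$ and $T\ge2$,
$$
\frac1T\int_T^{2T}\Bigg|\frac{\zeta\big(\frac12+\frac\alpha{\log T}+it\big)}{\zeta\big(\frac12+\frac\beta{\log T}+it\big)}\Bigg|^m dt\le\exp\Big(O_{\alpha,\beta}\Big(\frac{(\alpha/\beta)^m}{m}\Big)\Big).
$$
\end{theorem}

\textbf{Remark:} A proof of RH was announced by Alp\"oge in November 2026 \cite{Al}; see \cite{Ba} for an exposition. We keep RH as a stated hypothesis. Granting that proof, the results above are unconditional.

\subsection{}
Besides RH and the explicit formula, the proof uses the mean value theorem for Dirichlet polynomials of length at most $T$. The second part of the paper determines how much such information can yield.

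For a Haar distributed $g\in U(N)$, the counterpart of the mean value theorem is the formula of Diaconis and Shahshahani \cite{DiSh,DiEv}:
\begin{equation}\label{DS}
\EE\prod_j\Tr(g^j)^{a_j}\overline{\Tr(g^j)}^{\,b_j}=\delta_{ab}\prod_jj^{a_j}a_j!\qquad\text{if }\sum_jja_j\le N,\ \sum_jjb_j\le N.
\end{equation}
Let $\M_N$ be the set of all probability measures on $U(N)$ which satisfy \eqref{DS} and are invariant under conjugation and under the rotations $g\mapsto e^{i\theta}g$. The range in \eqref{DS} corresponds to the whole range of Fourier support in the correlation theorem of Rudnick and Sarnak \cite{RuSa}. If $g$ has eigenvalues $e^{2\pi i\theta_j}$, we write
$$
\langle\eta,\E\rangle:=\sum_{j=1}^N\sum_{\nu\in\mathbb Z}\eta\big(N(\theta_j+\nu)\big).
$$

\begin{theorem}[Tail bound for eigenvalues]\label{unitary}
For $x\ge2$, $N\ge x\log x$ and $\mu\in\M_N$,
$$
\mu\big(\langle Q,\E\rangle\ge x\big)\le\Big(\frac{C}{x\log x}\Big)^x,
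$$
where $C$ is absolute.
\end{theorem}

Since $N$ plays the role of $\log T$, the condition $N\ge x\log x$ corresponds to $x\ll\log T/\log\log T$. This is the range in which the probability in Theorem \ref{main} can be non-zero.

\begin{theorem}[Eigenvalues of high multiplicity]\label{cluster}
There is an absolute constant $c>0$ with the following property. Let $x$ be a sufficiently large integer, let $L$ be an integer with $1\le L\le x/\log^2x$, and put $N=xL$. Then for some $\mu\in\M_N$, with probability at least $(c/N)^x$, the eigenvalues are the vertices of a regular $L$-gon, each with multiplicity $x$.
\end{theorem}

\begin{cor}[Optimality]\label{sharp}
As $x\to\infty$,
$$
\sup_{N\ge x\log x}\ \sup_{\mu\in\M_N}\mu\big(\langle Q,\E\rangle\ge x\big)=\exp\big(-x\log x-x\log\log x+O(x)\big).
$$
\end{cor}

\textbf{Remark:} It is suggested in \cite{Ro} that the true tail in Theorem \ref{main} is sub-gaussian, as it is for Haar measure. We neither prove nor disprove this. A uniform sub-gaussian bound would imply that every zero has multiplicity $O(\sqrt{\log\gamma})$. Even a uniform bound $O(e^{-Ax\log x})$ with $A>2$ would improve the bound $(\frac12+o(1))\log\gamma/\log\log\gamma$ of Goldston and Gonek \cite{GoGo} for the multiplicity. What Corollary \ref{sharp} shows is that the sub-gaussian statement is false on $\M_N$, and that Theorem \ref{unitary} can be improved only in the value of $C$. It concerns bounds uniform in $N$. We do not treat the limit $N\to\infty$ with $x$ fixed.

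\subsection{}
Moments of $S(t+H)-S(t)$ were estimated by Fujii \cite{Fu}, following Selberg. Apart from \cite{Ro}, the closest earlier result is that of Soundararajan \cite[Theorem 2]{So2}; see also \cite{BaRo}. For the frequency of a deviation of size $x$ he gives a bound of the shape
$$
\exp\Big(-x\log\frac{x}{\log\log T}+O(x\log\log x)\Big),
$$
in which the last term is a loss. Thus the leading constant $1$ was already known when $x$ exceeds every fixed power of $\log\log T$. Our bound for short intervals holds for all $x$. It also removes the factor $(\log\log T)^x$ and turns the term of order $x\log\log x$ into a gain. For small multiplicities, numerical bounds from higher correlations are given in \cite{GoLaLe}.

The use of band-limited majorants in the explicit formula follows \cite{GoGo,So2,Ro}. The device of cutting a prime sum into ranges, with a different moment for each range, is Harper's \cite{Ha}, building on \cite{So1}. Point processes which imitate random matrix correlations in a restricted band are studied by Lagarias and Rodgers \cite{LaRo}.

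\subsection{}
We outline the arguments. A majorant of $\eta$ with spectrum in $[-1/k,1/k]$ bounds $\langle\eta,\widetilde\Z\rangle$ by $k$ plus a sum over primes $p\le X=T^{1/k}$. We take $k=x-x/\log x$, so that the prime sum must be of size $x/\log x$ for the count to reach $x$. A single moment of this sum loses a factor $(\log x)^{2x}$. However, only the primes $p>X^{1-O(1/\log x)}$ limit the order of the moments we can compute. The Fourier transform of the majorant vanishes at the end of its support, so these primes have variance only $O((\log x)^{-3})$. Smaller primes have larger variance, but admit enough extra moments to compensate.

By duality, Theorem \ref{cluster} follows from an inequality which bounds a polynomial in the traces, at one highly degenerate matrix, by its $L^1$ norm. We join this matrix to a matrix with evenly spread eigenvalues by a curve along which the polynomial has degree at most $2x$. Near the evenly spread end we estimate the polynomial using Toeplitz minors (cf.\ \cite{BuDi}) and Clark measures \cite{Cl}. We then extrapolate.

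\textbf{Notation:} We write $\hat f(\xi)=\int f(y)e^{-2\pi iy\xi}\,dy$. Implied constants are absolute unless indicated otherwise, and $C\ge1$ may change from line to line. RH is assumed throughout Sections \ref{s2} and \ref{s3}.

\section{Bounding counts of zeros: a proof of Theorems \ref{main} and \ref{general}}\label{s2}

\subsection{}
We use the explicit formula in the following form \cite[Lemma 1]{GoGo}.

\begin{theorem}[The explicit formula]\label{explicit}
Let $F$ be holomorphic and $O((1+|z|)^{-2})$ in the strip $|\Im z|\le1$, and real on $\mathbb R$. Then
$$
\sum_\gamma F(\gamma)-\int F(\xi)\frac{\Omega(\xi)}{2\pi}\,d\xi=F\big(\tfrac i2\big)+F\big(-\tfrac i2\big)-\frac1\pi\Re\sum_n\frac{\Lambda(n)}{\sqrt n}\hat F\Big(\frac{\log n}{2\pi}\Big).
$$
\end{theorem}

By Stirling's formula, $\Omega(\xi)=\log(|\xi|+2)+O(1)$. In particular,
\begin{equation}\label{mean}
\langle\eta,\Z^o\rangle=\int\eta+O(1)\qquad\text{if $|\eta|\le1$ and $\operatorname{supp}\eta\subseteq[-\log T,\log T]$.}
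\end{equation}

Changing $\eta$ on a countable set changes $\langle\eta,\widetilde\Z\rangle$ for only countably many $t$. We therefore assume from now on that $\eta(y)=\frac12(\eta(y^-)+\eta(y^+))$. Our majorants are those of Beurling, Selberg and Vaaler. Put $K(z):=(\sin\pi z/\pi z)^2$.

\begin{lem}\label{majorant}
Let $\eta$ be real and integrable, with total variation $V\le2$, and let $k\ge1$. There are entire functions $f_\pm$, real on $\mathbb R$, with the following properties.
\begin{enumerate}
\item[(i)] For real $y$ we have $0\le\pm(f_\pm-\eta)(y)\le\int K(\frac{y-a}k)\,|d\eta|(a)$. Also $\int(f_\pm-\eta)=\pm kV/2$.
\item[(ii)] $\hat f_\pm(\xi)\ll(|\hat\eta(\xi)|+k)(1-k|\xi|)_+$.
\item[(iii)] $\displaystyle f_\pm(z)\ll e^{2\pi|\Im z|/k}\int\frac{k^{-1}|\eta(a)|\,da+|d\eta|(a)}{1+|z-a|^2/k^2}$.
\end{enumerate}
\end{lem}

These reduce counts of zeros to sums over primes.

\begin{lem}\label{primes}
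Let $T$ be sufficiently large, let $\eta$ and $h$ be as in Theorem \ref{general}, let $1\le k\le\log T$, and put $X=T^{1/k}$. There are coefficients $a_\pm(p)$ such that for all $t\in[T,2T]$,
$$
|\langle\eta,\widetilde\Z\rangle|\le k+2\max_\pm\Big|\sum_{p\le X}a_\pm(p)p^{-it}\Big|+O(\log(2+h)),
$$
and
\begin{equation}\label{coeff}
a_\pm(p)\ll\frac1{\sqrt p}\Big(1-\frac{\log p}{\log X}\Big),\qquad\sum_{p\le X}|a_\pm(p)|^2\ll\log(2+h).
\end{equation}
\end{lem}

\begin{lem}\label{moments}
If $m$ is a positive integer and $Y^m\le T$, then for any complex $a(p)$,
$$
\EE\Big|\sum_{p\le Y}a(p)p^{-it}\Big|^{2m}\ll m!\Big(\sum_{p\le Y}|a(p)|^2\Big)^m.
$$
\end{lem}

The last lemma is purely probabilistic, and will also be used for eigenvalues. For large $x$ set
\begin{equation}\label{param}
\lambda:=\log x,\qquad k:=x(1-1/\lambda),\qquad J:=\lceil3\lambda/4\rceil,\qquad u_j:=1-j/\lambda.
\end{equation}
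Then $1/5\le u_J\le1/4<u_{J-1}$. We partition $(0,1]$ into intervals $I_j$, and attach to each an integer $m_j$ and a variance $\sigma_j^2$:
\begin{align*}
I_0&:=(0,u_J],&m_0&:=\lfloor4k\rfloor,&\sigma_0^2&:=\sqrt x,\\
I_j&:=(u_j,u_{j-1}],&m_j&:=\lfloor k/u_{j-1}\rfloor,&\sigma_j^2&:=j^2/\lambda^3\qquad(1\le j\le J).
\end{align*}
Observe that
\begin{equation}\label{length}
m_j\le4x\quad\text{and}\quad m_j\sup I_j\le k\qquad(0\le j\le J).
\end{equation}

\begin{lem}\label{split}
Let $B\ge1$, and let $x$ be sufficiently large in terms of $B$. Suppose the complex random variables $D_0,\dots,D_J$ satisfy $\EE|D_j|^{2m_j}\le(Bm_j\sigma_j^2)^{m_j}$. Then
$$
\PP\Big(\Big|\sum_{j=0}^JD_j\Big|\ge\frac x{4\lambda}\Big)\le\Big(\frac{C_B}{x\lambda}\Big)^x,
$$
where $C_B$ depends only on $B$.
\end{lem}

\subsection{}
We first deduce the theorems, and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{general}]
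For bounded $x$ the claim holds by taking $C$ large. For bounded $T$ the quantity $\langle\eta,\widetilde\Z\rangle$ is bounded, since $|\eta|\le1$. So we may assume that both $x$ and $T$ are large.

Lemma \ref{primes} with $k=\log T/\log\log T$, $X=\log T$, and the prime sum estimated trivially, gives $|\langle\eta,\widetilde\Z\rangle|\le2\log T/\log\log T$. We may therefore assume that $x\le2\log T/\log\log T$.

Now take the parameters \eqref{param} and $X=T^{1/k}$. Then $1\le k\le\log T$ and
\begin{equation}\label{Xlarge}
\log X\ge\frac{\log T}x\ge\frac12\log\log T\ge\frac\lambda2.
\end{equation}
Suppose that $|\langle\eta,\widetilde\Z\rangle|\ge x$. Since $x-k=x/\lambda$ and $\log(2+h)\le\sqrt x$, Lemma \ref{primes} shows that
\begin{equation}\label{large}
\Big|\sum_{p\le X}a(p)p^{-it}\Big|\ge\frac x{4\lambda}
\end{equation}
for $a=a_+$ or $a=a_-$. Fix one of the two choices, and let $D_j$ be the part of this sum with $\log p/\log X\in I_j$.

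By \eqref{coeff}, the sum of $|a(p)|^2$ over the primes in $D_0$ is $O(\sigma_0^2)$. For $j\ge1$, by \eqref{coeff}, Mertens' theorem and \eqref{Xlarge}, the corresponding sum is
$$
\ll\frac{j^2}{\lambda^2}\sum_{X^{u_j}<p\le X^{u_{j-1}}}\frac1p\ll\frac{j^2}{\lambda^2}\Big(\frac1\lambda+\frac1{\log X}\Big)\ll\sigma_j^2.
$$
By \eqref{length}, Lemma \ref{moments} applies to $D_j$ with $m=m_j$. The hypothesis of Lemma \ref{split} therefore holds with an absolute constant $B$, and that lemma bounds the probability of \eqref{large} as required.
\end{proof}

Bounded shifts of $x$ are harmless in such estimates. Indeed, for fixed $b\ge0$ and $x$ large in terms of $b$,
\begin{equation}\label{shift}
x\Big(\frac{C}{(x-b)\log(x-b)}\Big)^{x-b}\le\Big(\frac{2C}{x\log x}\Big)^x.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The function $\eta=Q\,\mathbf 1_{[-\log T,\log T]}$ has total variation $2$ and satisfies $|\hat\eta|\le\pi$. The classical bound $N(u+1)-N(u)\ll\log(u+2)$ gives
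$$
\langle Q-\eta,\Z\rangle\ll\frac1{\log^2T}\sum_{n\ge1}\frac{\log(T+n)}{n^2}\ll1.
$$
Hence $\langle Q,\Z\rangle=\langle\eta,\widetilde\Z\rangle+O(1)$ by \eqref{mean}. Now apply Theorem \ref{general} and \eqref{shift}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{interval}]
Let $\eta$ be the indicator function of $(0,H\log T/2\pi]$. Then $h\le\min(H,1)\log T$, and $\langle\eta,\widetilde\Z\rangle=S(t+H)-S(t)$ for almost every $t$. This gives the second statement. For the first, take $H=1/\log T$ and use \eqref{mean} and \eqref{shift}.
\end{proof}

\subsection{}
It remains to prove the four lemmas.

\begin{proof}[Proof of Lemma \ref{majorant}]
By Vaaler \cite[Lemma 5 and Theorem 6]{Va}, there is an entire function $G$, real on $\mathbb R$, such that $|\operatorname{sgn}y-G(y)|\le K(y)$ for real $y$, and such that $G'/2$ is integrable with Fourier transform
$$
w(u)=\pi u(1-|u|)\cot\pi u+|u|\quad(|u|<1),\qquad w(u)=0\quad(|u|\ge1).
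$$
The function $w$ is continuous and piecewise smooth, and so $w(u)\ll(1-|u|)_+$. Define
$$
f_\pm(z):=\frac1{2k}\int G'\Big(\frac{z-a}k\Big)\eta(a)\,da\pm\frac12\int K\Big(\frac{z-a}k\Big)|d\eta|(a).
$$
For real $z=y$, the first term equals $\frac12\int G(\frac{y-a}k)\,d\eta(a)$, while $\eta(y)=\frac12\int\operatorname{sgn}(y-a)\,d\eta(a)$. This gives the inequalities in (i). Next,
$$
\hat f_\pm(\xi)=\hat\eta(\xi)w(k\xi)\pm\frac k2(1-k|\xi|)_+\int e^{-2\pi ia\xi}\,|d\eta|(a),
$$
which gives (ii) and the rest of (i). Finally, Fourier inversion and two integrations by parts show that $G'(z)$ and $K(z)$ are $O(e^{2\pi|\Im z|}/(1+|z|^2))$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{primes}]
Apply Theorem \ref{explicit} to $F(z)=f_\pm(\frac{\log T}{2\pi}(z-t))$. This is permitted by (iii), which also bounds $F(i/2)$ and $F(-i/2)$ by
$$
\ll T^{1/2}\Big(\frac Tk+1\Big)\frac{k^2}{(T\log T)^2}\ll1.
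$$
Hence
$$
\langle f_\pm,\widetilde\Z\rangle=-2\Re\sum_{n\le X}a_\pm(n)n^{-it}+O(1),\qquad a_\pm(n):=\frac{\Lambda(n)}{\sqrt n\log T}\hat f_\pm\Big(\frac{\log n}{\log T}\Big).
$$

For $|y|\le T\log T/4\pi$ we have $\Omega(t+2\pi y/\log T)=\log T+O(1)$. For larger $|y|$ it is $O(\log|y|)$, and $(f_\pm-\eta)(y)\ll k^2/y^2$ by (i). So (i) gives
$$
\langle f_\pm-\eta,\Z^o\rangle=\frac1{\log T}\int(f_\pm-\eta)(y)\,\Omega\Big(t+\frac{2\pi y}{\log T}\Big)dy=\pm\frac{kV}2+O(1).
$$
The $\gamma$ are real and $f_-\le\eta\le f_+$. Therefore
$$
\langle f_-,\widetilde\Z\rangle-k-O(1)\le\langle\eta,\widetilde\Z\rangle\le\langle f_+,\widetilde\Z\rangle+k+O(1).
$$

We now estimate the coefficients. Replacing $h$ by $\max(h,1)$, we may suppose $1\le h\le\log T$. By (ii) and the bound $|\hat\eta(\xi)|\le1/(\pi|\xi|)$, for $p^r\le X$ we have
$$
a_\pm(p^r)\ll\frac{v(p)}{p^{r/2}}\Big(1-\frac{\log p^r}{\log X}\Big),\qquad v(p):=\min\Big(1,\frac{h\log p}{\log T}\Big)+\frac{\log p}{\log X}\le2.
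$$
By Mertens' estimates,
$$
\sum_{p\le X}\frac{v(p)}p\ll1+\sum_{T^{1/h}<p\le T}\frac1p\ll\log(2+h).
$$
This proves \eqref{coeff}. It also shows that the terms $n=p^r$ with $r\ge2$ contribute $O(\log(2+h))$ in total.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moments}]
This is standard; compare \cite[Lemma 3]{So1}. The $m$-th power of the sum has the form $\sum_{n\le T}c(n)n^{-it}$. Each $n$ is an ordered product of $m$ primes in at most $m!$ ways, so $\sum|c(n)|^2\le m!(\sum|a(p)|^2)^m$ by Cauchy--Schwarz. Now use the mean value theorem \cite{MoVa1},
\[
\int_T^{2T}\Big|\sum c(n)n^{-it}\Big|^2dt=\sum|c(n)|^2(T+O(n)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{split}]
If the event occurs, then either $|D_0|\ge x/(8\lambda)$, or $|D_j|\ge x/(16\lambda j^2)$ for some $j\ge1$. Since $3x\le m_0\le4x$, Markov's inequality bounds the probability of the first possibility by
$$
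\big(256B\lambda^2x^{-1/2}\big)^{m_0}\le x^{-6x/5}\le(x\lambda)^{-x}.
$$
For $j\ge1$, Markov's inequality and \eqref{length} give
$$
\PP\Big(|D_j|\ge\frac x{16\lambda j^2}\Big)\le b_j^{m_j},\qquad b_j:=\frac{1024Bj^6}{x\lambda}.
$$
Here $x^{-2}\le b_j\le x^{-1/2}$. Also
$$
\frac k{u_{j-1}}=x+\frac{x(j-2)}{\lambda-j+1}\ge x+\frac{x(j-2)}\lambda,
$$
with equality when $j=1$. Thus $m_j\ge x-(1+x/\lambda)+(j-1)x/\lambda$. Using $x^{x/\lambda}=e^x$, we find
$$
b_j^{m_j}\le b_j^x\cdot x^2e^{2x}\cdot e^{-(j-1)x/2}=x^2\Big(\frac{1024e^2B\,j^6e^{-(j-1)/2}}{x\lambda}\Big)^x.
$$
The factor $j^6e^{-(j-1)/2}$ is bounded, and there are at most $\lambda$ values of $j$. The lemma follows.
\end{proof}

\section{The logarithmic derivative, and ratio bounds}\label{s3}

Both results are trivial for bounded $T$, so we take $T$ large in terms of $\alpha$. By \cite[Lemma 12.1]{MoVa2}, for $s=\sigma+it$ with $1/2<\sigma\le2$ and $t\in[T,2T]$,
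\begin{equation}\label{partial}
\frac{\zeta'}\zeta(s)=\sum_{|\gamma-t|\le1}\frac1{s-\frac12-i\gamma}+O(\log T).
\end{equation}
Let $\chi$ be the indicator function of the set $|y|\le\log T/2\pi$.

\begin{proof}[Proof of Theorem \ref{logder}]
Put $I(y):=\alpha/(\alpha-2\pi iy)$. By \eqref{partial},
$$
\frac\alpha{\log T}\frac{\zeta'}\zeta\Big(\frac12+\frac\alpha{\log T}+it\Big)=\langle I\chi,\Z\rangle+O_\alpha(1).
$$
As $y$ runs over $\mathbb R$, the point $I(y)$ travels once around a circle of diameter $1$, starting and ending at $0$. So for each $\theta$, the function $\eta_\theta:=\Re(e^{i\theta}I)\chi$ has total variation at most $2$.

The function $I$ differs from $\frac{i\alpha}{2\pi y}\mathbf 1_{|y|\ge1}$ by an integrable function, and the sine integral is bounded. Hence $\hat\eta_\theta\ll_\alpha1$, and by \eqref{mean} also $\langle\eta_\theta,\Z^o\rangle\ll_\alpha1$.

A complex number $w$ with $|w|\ge x$ satisfies $\Re(e^{i\theta}w)\ge x-1$ for one of $O(x)$ equally spaced values of $\theta$. The result follows from Theorem \ref{general} and \eqref{shift}.
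\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
Let $Y$ be the logarithm of the modulus of the ratio, and put $\kappa:=\log(\alpha/\beta)$. Integrating the real part of \eqref{partial} in $\sigma$ gives
$$
Y=\kappa\langle\eta\chi,\Z\rangle+O_{\alpha,\beta}(1),\qquad\eta(y):=\frac1{2\kappa}\log\frac{\alpha^2+4\pi^2y^2}{\beta^2+4\pi^2y^2}.
$$
The function $\eta$ is integrable and decreasing in $|y|$, with $\eta(0)=1$. By Theorem \ref{general}, \eqref{mean} and \eqref{shift}, we have $\PP(Y\ge\kappa n)\ll_{\alpha,\beta}(C/(n\log n))^n$ for $n\ge2$. We may take $C\ge3$. With $R:=Ce^{\kappa m}$,
$$
\EE e^{mY}\ll_{\alpha,\beta}e^{2\kappa m}+e^{\kappa m}\sum_{n\ge2}\Big(\frac R{n\log n}\Big)^n.
$$
The terms with $n\le\sqrt R$ contribute at most $\sqrt R\,R^{\sqrt R}$. Since $n^n\ge n!$, the others contribute at most $\exp(2R/\log R)$. Thus $\log\EE e^{mY}\le O_{\alpha,\beta}(R/\log R)$, and $R/\log R\ll_{\alpha,\beta}(\alpha/\beta)^m/m$.
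\end{proof}

\section{The random matrix analogue}

\begin{proof}[Proof of Theorem \ref{unitary}]
We may assume $x$ is large. Take the parameters \eqref{param}, and let $f_+$ be the majorant of $\eta=Q$ from Lemma \ref{majorant}. It decays quadratically by (iii), so Poisson summation gives
$$
\langle Q,\E\rangle\le\langle f_+,\E\rangle=\pi+k+2\Re\sum_{1\le n\le N/k}a(n)\Tr(g^n),
$$
where
$$
a(n):=\frac1N\hat f_+\Big(\frac nN\Big)\ll\frac kN\Big(1-\frac{kn}N\Big).
$$
If $\langle Q,\E\rangle\ge x$, the sum over $n$ has modulus at least $x/(4\lambda)$. Let $D_j$ be its part with $kn/N\in I_j$. By \eqref{length}, every monomial in the expansion of $|D_j|^{2m_j}$ lies in the range of \eqref{DS}. Hence
$$
\int|D_j|^{2m_j}\,d\mu=m_j!\Big(\sum_{kn/N\in I_j}n|a(n)|^2\Big)^{m_j}.
$$
The inner sum is $O(1)$ for $j=0$. For $j\ge1$ it is
$$
\ll\frac{j^2}{\lambda^2}\cdot\frac kN\Big(\frac N{k\lambda}+1\Big)\ll\sigma_j^2,
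$$
because $N\ge x\lambda$. Lemma \ref{split} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
The upper bound is Theorem \ref{unitary}. For the lower bound, apply Theorem \ref{cluster}, which is proved below, with multiplicity $y=\lceil x\rceil+1$ and with $L=\lceil\log x\rceil$. Then $N=yL\ge x\log x$.

On the event described there, the points $N(\theta_j+\nu)$ form a translate of $y\mathbb Z$, each point having multiplicity $y$. The translate is uniformly distributed, since $\mu$ is rotation invariant. With conditional probability at least $x^{-2}$, one of these points lies within $x^{-1/2}$ of the origin. In that case $\langle Q,\E\rangle\ge y/(1+1/x)\ge x$. Finally, $x^{-2}(c/N)^y=(x\log x)^{-x}e^{O(x)}$.
\end{proof}

\section{Eigenvalues of high multiplicity: a proof of Theorem \ref{cluster}}

\subsection{}
In this section $x$, $L$ and $N=xL$ are as in Theorem \ref{cluster}, and $\EE$ denotes the Haar average on $U(N)$. Write $z_1,\dots,z_N$ for the eigenvalues of $g$, and put $p_n:=\sum_iz_i^n$. Let $\mathcal P$ be the complex span of the functions
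$$
p_{n_1}\cdots p_{n_a}\,\overline{p_{n'_1}\cdots p_{n'_b}},\qquad n_i,n_i'\ge1,\quad\sum n_i=\sum n'_i\le N,
$$
including the constant function $1$. Let $g_0\in U(N)$ have characteristic polynomial $(1+z^L)^x$.

\begin{prop}\label{nik}
For every $P\in\mathcal P$ we have $|P(g_0)|\le(CN)^x\,\EE|P|$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{cluster}]
Put $M_0:=(CN)^x$. By Proposition \ref{nik} and the Hahn--Banach theorem, there is a real function $\Phi$ on $U(N)$ with $|\Phi|\le M_0$ such that $\EE[P\Phi]=P(g_0)$ for all real-valued $P\in\mathcal P$. As $\mathcal P$ is closed under complex conjugation, this identity holds for all $P\in\mathcal P$. The members of $\mathcal P$ are invariant under conjugation in $U(N)$ and under rotation. By averaging, we may suppose that $\Phi$ is too.

Let $\nu$ be the invariant probability measure on the orbit of $g_0$ under these two actions. With $dg$ denoting Haar measure, put
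$$
d\mu:=(1-\Phi/M_0)\,dg+M_0^{-1}d\nu.
$$
This is a positive invariant measure, and $\int P\,d\mu=\EE P$ for all $P\in\mathcal P$. In particular it has mass $1$, and it satisfies \eqref{DS} when $\sum ja_j=\sum jb_j$. The other cases of \eqref{DS} follow from rotation invariance. So $\mu\in\M_N$, and $\mu$ gives the orbit of $g_0$ mass at least $(CN)^{-x}$.
\end{proof}

\textbf{Remark:} No $\mu\in\M_N$ gives this orbit mass greater than $N^{-x}$. Indeed $|p_L|^{2x}$ equals $N^{2x}$ on the orbit, and has mean $x!\,L^x\le N^x$.

\subsection{}
We need two lemmas. Fix $P\in\mathcal P$. For a set $S$ of $N$ integers put $\Delta_S:=\det(z_i^k)_{i\le N,\,k\in S}$. Let $S_0:=\{0,\dots,N-1\}$ and $\Delta:=\Delta_{S_0}$.

\begin{lem}\label{minors}
There are constants $c_S$ such that, for every finite complex measure $\sigma$ on the unit circle,
\begin{equation}\label{toeplitz}
\frac1{N!}\int P\,|\Delta|^2\,d\sigma^{\otimes N}=\sum_Sc_S\det\Big(\int z^{k-l}\,d\sigma\Big)_{k\in S,\ l\in S_0}.
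\end{equation}
The sum is over sets $S\subseteq[-N,2N-1]$ of $N$ integers with $|S\setminus S_0|\le2\sqrt N$. In particular, the left side depends only on the moments $\int z^n\,d\sigma$ with $|n|<2N$.
\end{lem}

\begin{proof}
Multiplying $\Delta_S$ by $p_n$, or by $\overline{p_n}=p_{-n}$, gives a signed sum of determinants in each of which one exponent has moved by $n$, or by $-n$. Thus $P\Delta=\sum c_S\Delta_S$, where each $S$ arises from $S_0$ by upward moves of total length at most $N$ and downward moves of total length at most $N$. Hence $S\subseteq[-N,2N-1]$.

Suppose $r$ exponents finish in $[N,\infty)$. They start at distinct points of $S_0$ and finish at distinct points, so their total displacement is at least
$$
(1+\dots+r)+(0+\dots+(r-1))=r^2.
$$
Therefore $r\le\sqrt N$. The same holds for negative exponents. Andr\'eief's identity, applied to each $\Delta_S\overline\Delta$, now gives \eqref{toeplitz}.
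\end{proof}

By the Weyl integration formula, if $d\sigma=\psi(e^{i\theta})\,d\theta/2\pi$ then the left side of \eqref{toeplitz} equals $\EE[P\prod_i\psi(z_i)]$.

Let $A$ be a polynomial of degree at most $N/2$, with $A(0)=1$ and with no zeros in $|z|\le1$. Write $\log A(z)=\sum_{n\ge1}e_nz^n$, and define
\begin{equation}\label{defs}
\begin{gathered}
R(z):=A(z)+z^NA(1/z),\qquad b(z):=-\frac{z^NA(1/z)}{A(z)},\\
\psi_\tau:=1+\sum_{n=1}^3\tau^n(b^n+b^{-n}),\qquad W:=\exp\Big(\sum_{n\ge1}ne_n^2\Big).
\end{gathered}
\end{equation}

\begin{lem}\label{clark}
If $A$ has real coefficients, then the roots $\omega_1,\dots,\omega_N$ of $R$ lie on the unit circle, and
$$
P(\omega_1,\dots,\omega_N)=W\cdot\EE\Big[P\prod_i\psi_1(z_i)\Big].
$$
\end{lem}

\begin{proof}
The function $b$ is a Blaschke product of degree $N$, which vanishes to order at least $N/2$ at the origin. The polynomial $R=A(1-b)$ is monic of degree $N$. Its roots are the $N$ distinct solutions of $b=1$ on the circle.

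As $\tau\uparrow1$, the densities
$$
\frac{1-\tau^2}{|1-\tau b|^2}=1+\sum_{n\ge1}\tau^n(b^n+b^{-n})
$$
converge weakly to the Clark measure $\sigma=\sum_j\delta_{\omega_j}/|b'(\omega_j)|$. This is seen by taking $\arg b$ as the variable of integration. The terms with $n\ge4$ have no Fourier coefficients of order less than $2N$ in absolute value. So $\sigma$ and $\psi_1\,d\theta/2\pi$ have the same moments of these orders, and Lemma \ref{minors} gives
$$
\EE\Big[P\prod_i\psi_1(z_i)\Big]=P(\omega)\frac{|\Delta(\omega)|^2}{\prod_j|b'(\omega_j)|}=P(\omega)\prod_j|A(\omega_j)|.
$$
In the last step we used $|\Delta(\omega)|^2=\prod_j|R'(\omega_j)|$ and $R'(\omega_j)=-A(\omega_j)b'(\omega_j)$.

Write $A(z)=\prod_i(1-\alpha_iz)$ with $0<|\alpha_i|<1$. Since $R$ is palindromic, $R(z)=\prod_j(1-z\omega_j)$. Also $R(\alpha_i)=A(\alpha_i)$, because $A(1/\alpha_i)=0$. Hence
$$
\prod_jA(\omega_j)=\prod_iR(\alpha_i)=\prod_{i,i'}(1-\alpha_i\alpha_{i'})=\exp\Big(-\sum_nne_n^2\Big)=W^{-1}.
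$$
This is positive, since the $e_n$ are real.
\end{proof}

\subsection{}
We can now prove the proposition.

\begin{proof}[Proof of Proposition \ref{nik}]
Put $M:=\sqrt{x/L}=x/\sqrt N$ and $m:=\lceil20M\rceil$. The hypothesis on $L$ gives $M\ge\log x$ and $N\le x^2$. For large $x$ we have
\begin{equation}\label{sizes}
m<\frac x2,\qquad mL\le21\sqrt N,\qquad\frac{2x}m\le\sqrt N,\qquad\sqrt N\log N\le2x.
\end{equation}

\emph{Step 1: a family of polynomials.} Let $a_j=\binom xj$ for $j<x/2$, and let $a_{x/2}=\frac12\binom x{x/2}$ if $x$ is even. Define
$$
A_{s,v}(z):=\sum_{0\le j\le m}a_j(sz^L)^j+v\sum_{m<j\le x/2}a_j(sz^L)^j,
$$
and put $R_{s,v}(z):=A_{s,v}(z)+z^NA_{s,v}(1/z)$. Then $R_{1,1}=(1+z^L)^x$.

Fix an expression for $P$ in terms of the products spanning $\mathcal P$. Let $\Pi(s,v)$ be the result of replacing both $p_n$ and $\overline{p_n}$ by the $n$-th power sum of the roots of $R_{s,v}$. If $s$ and $v$ are real and these roots lie on the circle, then $\Pi(s,v)$ is the value of $P$ at them. In particular $\Pi(1,1)=P(g_0)$.

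The coefficient of $z^{N-n}$ in $R_{s,v}$ has degree at most $n/L$ in $s$, and at most $n/(mL)$ in $v$. By Newton's identities the same is true of the $n$-th power sum, for $n\le N$. So $\Pi$ is a polynomial, with
\begin{equation}\label{degrees}
\deg_s\Pi\le2x,\qquad\deg_v\Pi\le2x/m\le\sqrt N.
\end{equation}

\emph{Step 2: estimates for small $s$.} Fix a real $s$ with $|s|\le N^{-1/2}$. Let $|v|\le2$ and $|z|^L\le2$, and put $w=sz^L$. Then $x|w|\le2M$ and $|w|\le1/2$. Therefore $|1+w|^x\ge e^{-4M}$, and
$$
|A_{s,v}(z)-(1+w)^x|\le3\sum_{j>m}\frac{(2M)^j}{j!}\le3\sum_{j>m}\Big(\frac e{10}\Big)^j\ll e^{-20M}.
$$
Since $e^{-16M}\le N^{-8}$, we obtain
\begin{equation}\label{approx}
A_{s,v}(z)=(1+sz^L)^x\big(1+O(N^{-8})\big).
\end{equation}
In particular $A_{s,v}$ has no zeros in $|z|\le1$. Define $b$, $\psi_\tau$ and $W=W(v)$ from $A_{s,v}$ by \eqref{defs}, and put
$$
F(\tau,v):=\EE\Big[P\prod_i\psi_\tau(z_i)\Big].
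$$
This is a polynomial in $\tau$, and is holomorphic in $|v|<2$.

Since $s$ is real, \eqref{approx} shows that $|b|=1+O(N^{-8})$ on the circle. Thus $\psi_\tau=1+O(|\tau|)$ there for $|\tau|\le1$, and
\begin{equation}\label{Fbound}
F(\tau,v)\ll\EE|P|\qquad(|\tau|=1/N,\ |v|<2).
\end{equation}
Next, $\log A_{s,v}$ is a power series in $z^L$. Cauchy's estimate and \eqref{approx} give $e_{jL}\ll xN^{-j/2}+2^{-j}N^{-8}$. Hence $\sum n|e_n|^2\ll Lx^2/N+1\ll x$, with uniform convergence in $v$. So $W$ is holomorphic and
\begin{equation}\label{Wbound}
|W(v)|\le e^{O(x)}\qquad(|v|<2).
\end{equation}
Lemma \ref{clark} gives
\begin{equation}\label{identity}
\Pi(s,v)=W(v)F(1,v)
\end{equation}
for real $v\in(-2,2)$, and therefore for all $|v|<2$.

\emph{Step 3: from $|\tau|=1/N$ to $\tau=1$.} Write $F(\tau,v)=\sum_jF_j(\tau)v^j$. We claim that
\begin{equation}\label{taudeg}
\deg F_j\le3(44\sqrt N+j).
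\end{equation}
Expand $F$ by \eqref{toeplitz}. Every matrix entry is a polynomial in $\tau$ of degree at most $3$, with coefficients holomorphic in $v$.

Put $d:=mL$. When $v=0$, the polynomial $A_{s,0}$ has degree at most $d$, so $b$ is a Blaschke product vanishing to order at least $N-d$ at the origin. Then $\psi_\tau-1$ has no Fourier coefficients of order less than $N-d$ in absolute value. Consequently, a row indexed by $k$ with $d\le k\le N-1-d$ equals $(\delta_{kl})_l$ when $v=0$. In such a row, every term involving $\tau$ is divisible by $v$.

By Lemma \ref{minors} and \eqref{sizes}, each determinant has at most $2d+2\sqrt N\le44\sqrt N$ other rows. This proves \eqref{taudeg}.

By \eqref{Fbound} and Cauchy's estimate, $F_j(\tau)\ll2^{-j}\EE|P|$ on $|\tau|=1/N$. For $j\le\sqrt N$, the maximum principle applied to $F_j(\tau)/\tau^{\deg F_j}$ outside this circle gives
$$
F_j(1)\ll N^{135\sqrt N}2^{-j}\,\EE|P|\le e^{270x}2^{-j}\,\EE|P|,
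$$
where we used \eqref{sizes}. By \eqref{Wbound}, the Taylor coefficients of $W$ satisfy $|W_i|\le2^{-i}e^{O(x)}$. Now \eqref{degrees} and \eqref{identity} show that
\begin{equation}\label{smalls}
|\Pi(s,1)|=\Big|\sum_{i+j\le\sqrt N}W_iF_j(1)\Big|\le e^{O(x)}\,\EE|P|.
\end{equation}

\emph{Step 4: from small $s$ to $s=1$.} By Chebyshev's inequality, a polynomial of degree at most $n$ which is bounded by $1$ on $[-s_0,s_0]$, with $s_0\le1$, has modulus at most $(2/s_0)^n$ at the point $1$. The polynomial $\Pi(s,1)$ has degree at most $2x$, and satisfies \eqref{smalls} for all real $|s|\le N^{-1/2}$. Hence
\[
|P(g_0)|=|\Pi(1,1)|\le(4N)^xe^{O(x)}\,\EE|P|.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} L. Alp\"oge (with Claude), announcement of a proof of the Riemann hypothesis, with accompanying Lean formalization, 20 November 2026.

\bibitem{BaRo} M. Balazard and A. de Roton, \emph{Notes de lecture de l'article ``Partial sums of the M\"obius function'' de Kannan Soundararajan}, arXiv:0810.3587.

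\bibitem{Ba} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.

\bibitem{BuDi} D. Bump and P. Diaconis, \emph{Toeplitz minors}, J. Combin. Theory Ser. A \textbf{97} (2002), 252--271.

\bibitem{Cl} D. N. Clark, \emph{One dimensional perturbations of restricted shifts}, J. Analyse Math. \textbf{25} (1972), 169--191.

\bibitem{DiEv} P. Diaconis and S. N. Evans, \emph{Linear functionals of eigenvalues of random matrices}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2615--2633.

\bibitem{DiSh} P. Diaconis and M. Shahshahani, \emph{On the eigenvalues of random matrices}, J. Appl. Probab. \textbf{31A} (1994), 49--62.

\bibitem{Fu} A. Fujii, \emph{On the zeros of Dirichlet $L$-functions. I}, Trans. Amer. Math. Soc. \textbf{196} (1974), 225--235.

\bibitem{GoGo} D. A. Goldston and S. M. Gonek, \emph{A note on $S(t)$ and the zeros of the Riemann zeta-function}, Bull. Lond. Math. Soc. \textbf{39} (2007), 482--486.

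\bibitem{GoLaLe} F. Gon\c{c}alves, D. de Laat and N. Leijenhorst, \emph{Multiplicity of nontrivial zeros of primitive $L$-functions via higher-level correlations}, arXiv:2303.01095.

\bibitem{Ha} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem{LaRo} J. C. Lagarias and B. Rodgers, \emph{Band-limited mimicry of point processes by point processes supported on a lattice}, Ann. Appl. Probab. \textbf{31} (2021), 351--376.

\bibitem{MoVa1} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{MoVa2} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{Ro} B. Rodgers, \emph{Tail bounds for counts of zeros and eigenvalues, and an application to ratios}, Comment. Math. Helv. \textbf{92} (2017), 311--347; arXiv:1502.05658.

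\bibitem{RuSa} Z. Rudnick and P. Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. \textbf{81} (1996), 269--322.

\bibitem{So1} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. (2) \textbf{170} (2009), 981--993.

\bibitem{So2} K. Soundararajan, \emph{Partial sums of the M\"obius function}, J. Reine Angew. Math. \textbf{631} (2009), 141--152.

\bibitem{Va} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. (N.S.) \textbf{12} (1985), 183--216.

\end{thebibliography}

\end{document}
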